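# Zeeman multiplets in the low-field Feshbach spectrum of fermionic ¹⁶¹Dy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the structure of the low-field Feshbach spectrum of spin-polarized fermionic lanthanide atoms from a multichannel Hamiltonian with hyperfine structure, arbitrary short-range anisotropy, and dipolar interaction. The positions, magnetic moments, and *p*-wave widths of isolated or overlapping resonances follow from a finite matrix, with a proven error of order $B\ln B$. Each zero-field molecular level produces a multiplet of resonances. In ¹⁶¹Dy only three patterns keep a *p*-wave width as $B\to0$: a singlet, a doublet with width ratio 21:1, and a triplet with ratios 946:43:1. We obtain the leading dipolar correction to these ratios in closed form. The double feature observed near 358 mG is consistent with such a multiplet, in which case its splitting implies a differential magnetic moment of about $15\,\mu_B$.

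## I. Introduction

Magnetic lanthanide atoms combine long-range dipolar forces with interactions that can be tuned by Feshbach resonances [1,2]. Their resonance spectra are dense, especially for the fermionic isotopes, and are usually described statistically [3–5].

Soave *et al.* [6] resolved 44 three-body loss features below 1 G in a spin-polarized Fermi gas of ¹⁶¹Dy. Many of the features appear in groups, and each of the three strong features studied in detail has a close companion or a shoulder. No quantum numbers were assigned. The authors pointed to partial-wave mixing and overlapping resonances as the obstacles to a theory.

The closest theoretical work concerns bosonic isotopes. Maier *et al.* [5] computed spectra numerically in a basis of zero-field levels with total angular momentum $J$, and found that Zeeman mixing of different $J$ is weak at low field. Magnetic moments of such dimers have been calculated [7] and recently measured for many resonances of ¹⁶²Dy [8]. An *s*-wave collision, however, probes only one projection $M$ of each level, whereas a *p*-wave collision probes three. Split *p*-wave resonances are known in alkali-metal atoms [9,10]. There they arise at high field, from weak spin-spin and spin-rotation couplings.

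In this article, we show that at low field rotational symmetry links the three *p*-wave spectra, however strongly the partial waves are mixed. Section II gives the resonance parameters, the resulting multiplets, and a sum rule for overlapping resonances. To our knowledge, these relations are new. Section III compares them with the data of Ref. [6]. The proofs are in the appendices.

## II. Low-field Feshbach spectrum

### A. Model

Both atoms occupy the stretched state $|F,-F\rangle$ of the lowest hyperfine level. We call this entrance state $|o\rangle$ and set $S=2F$, so that $S=21$ for ¹⁶¹Dy. In units $\hbar=m_a=1$, with $m_a$ the atomic mass, the relative motion is governed by

$$H=-\nabla^2+\Delta_0+BZ+V(\mathbf r)+U(\mathbf r). \tag{1}$$

The hyperfine energy $\Delta_0\ge0$ and the Zeeman energy $BZ$ are finite matrices, measured from the entrance threshold. Both annihilate $|o\rangle$. Projected on the ground hyperfine manifold, $Z=\mu_1N$, where $N=S+\hat S_z$ counts spin flips, $\hat{\mathbf S}$ is the spin of the pair, and $F\mu_1$ is the atomic moment. We define

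$$\kappa^2=\mu_1B .$$

Parity and Fermi statistics restrict the problem to odd partial waves and symmetric internal states. The projection $M$ is conserved, and in sector $M$ the entrance channel has orbital projection $m=M+S$.

We make two assumptions.

1. $V$ and $U$ are bounded Hermitian matrices, even in $\mathbf r$ and invariant under rotations and time reversal. $U$ vanishes outside a fixed ball. At large distance $V=V_{dd}+O(r^{-4})$, where $V_{dd}$ is the magnetic dipole-dipole interaction.
2. For $U=0$ and $B=0$ there are zero-energy bound states. We choose an orthonormal basis $\phi_\alpha$ of them.

The physical interaction is $V+U$. The split expresses that it has one or more levels near threshold, which removing the small part $U$ would place exactly at threshold. The small parameter is

$$\epsilon=\kappa^2+\sup|U|.$$

The anisotropy and the mixing of partial waves can be arbitrarily strong.

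Each $\phi_\alpha$ has a tail $a_\alpha(\hat{\mathbf r})/r^2$, where $|a_\alpha\rangle$ is a *p*-wave state in the ground hyperfine manifold and may vanish. On such states $V_{dd}$ acts as $2Dv/r^3$. Here $v$ is a dimensionless matrix (App. B) and $D=m_a\mu_0(F\mu_1)^2/8\pi\hbar^2$ is the dipolar length.

### B. Resonance parameters

A resonance occurs when $H$ has a normalized bound state $\psi$ at the entrance threshold. Its differential magnetic moment is $\delta\mu=\langle\psi|Z|\psi\rangle$. For $|m|\le1$, its entrance component decays as $A\,Y_{1m}/r^2$. Just above threshold this tail becomes the outgoing wave $A(1-ikr)e^{ikr}Y_{1m}/r^2$, whose flux gives the usual width

$$\Gamma=2|A|^2k^3 .$$

**Theorem.** *For small $\epsilon$, a resonance occurs if and only if a matrix of the form*

$$\mathcal M_{\alpha\beta}=\langle\phi_\alpha|U+BZ|\phi_\beta\rangle-\kappa^3\langle a_\alpha|N^{3/2}|a_\beta\rangle+O(\epsilon^2\ln\epsilon) \tag{2}$$

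*is singular. Let $c$ be a normalized null vector, $\phi=\sum c_\alpha\phi_\alpha$, and $a=\sum c_\alpha a_\alpha$. Then*

$$A=\langle o,m|\,1+\tfrac23\kappa D\,vN^{1/2}\,|a\rangle\left(1+\tfrac34\kappa\langle a|N^{1/2}|a\rangle\right)+O(\epsilon\ln\epsilon), \tag{3}$$

$$\delta\mu=\langle\phi|Z|\phi\rangle\left(1+\tfrac32\kappa\langle a|N^{1/2}|a\rangle\right)-\tfrac32\kappa\mu_1\langle a|N^{3/2}|a\rangle+O(\epsilon\ln\epsilon). \tag{4}$$

*The zero-field binding energies $E_b$ follow from Eq. (2) on replacing both $BZ$ and $\kappa^2N$ by $E_b$.*

The proof is given in App. A. To this order, the dipolar length enters the widths explicitly, but not the positions or the moments.

### C. Zeeman multiplets

Suppose the $\phi_\alpha$ form a single level $\phi_M$ with total angular momentum $J$. Let $U=-\lambda W$ with $W$ fixed, $\langle\phi_M|W|\phi_M\rangle=1$, and $\lambda>0$ small. By the Wigner–Eckart theorem, $A_0^2=\langle a_M|a_M\rangle$ is independent of $M$, and

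$$z_M=\langle\phi_M|Z|\phi_M\rangle=S\mu_1+g\mu_BM$$

with a single $g$ factor. We write $\langle a_M|N^{1/2}|a_M\rangle=s_MA_0^2$ and $\langle a_M|N^{3/2}|a_M\rangle=t_MA_0^2$.

**Corollary 1.** *Every sector with $z_M>0$ contains exactly one low-field resonance. Its position obeys*

$$z_MB_M-t_MA_0^2(\mu_1B_M)^{3/2}=E_b-A_0^2E_b^{3/2}+O(E_b^2\ln E_b). \tag{5}$$

*For $J\ge S+2$, all p-wave widths are $|A|^2=O(B^2\ln^2B)$. For $J=S-1$ there is one p-wave line, with $m=+1$. For $J=S$ and $J=S+1$ there are two and three, with*

$$|A|^2=A_0^2\,p_0\left[1+\left(2dD+\tfrac32s_MA_0^2\right)\kappa+O(B\ln B)\right] \tag{6}$$

*and the coefficients of Table I. Levels with $J<S-1$ have no p-wave line.*

*Proof.* In each sector $\mathcal M$ is a number. It is real, because time reversal combined with a rotation by $\pi$ about the $y$ axis is a symmetry. It is continuous in $B$ and changes sign near $B=\lambda/z_M$, so a resonance exists.

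Two threshold states at different fields would obey $(B-B')\langle\psi'|Z|\psi\rangle=0$. This is impossible, since both tend to $\phi_M$ by Eq. (A5) and $z_M>0$.

By the theorem, both sides of Eq. (5) equal $\lambda$ within the stated error. A *p* wave and a pair spin of at most $S$ cannot couple to $J\ge S+2$, so $a=0$ for these levels. The number of *p*-wave lines follows from $M=m-S\ge-J$. Equation (6) is Eq. (3), evaluated in App. B. ∎

**Table I.** Weights $p_n$ of $n$ spin flips in the tail, and the dipolar coefficient $d$. In each row, $s_M=p_1+\sqrt2\,p_2$ and $t_M=p_1+2\sqrt2\,p_2$.

| $J$ | $m$ | $(p_0,p_1,p_2)$ | $d$ |
|---|---|---|---|
| $S+1$ | $-1$ | $(1,0,0)$ | $0$ |
| $S+1$ | $0$ | $\dfrac{(1,\,S,\,0)}{S+1}$ | $\dfrac45$ |
| $S+1$ | $+1$ | $\dfrac{(1,\,4S,\,S(2S-1))}{(S+1)(2S+1)}$ | $\dfrac85(\sqrt2-1)$ |
| $S$ | $0$ | $\dfrac{(S,\,1,\,0)}{S+1}$ | $-\dfrac{4}{5S}$ |
| $S$ | $+1$ | $\dfrac{(S,\,(S-1)^2,\,2S-1)}{S(S+1)}$ | $-\dfrac{4(S-1+2\sqrt2)}{5S}$ |

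To leading order, the inverse fields $1/B_M=z_M/E_b$ are equally spaced in $M$. The spacing measures the magnetic moment. For $M<0$, put $\sigma=B_M/B_{M+1}-1$. Subtracting Eq. (5) for neighboring sectors and using $z_{M+1}-z_M=(S\mu_1-z_M)/|M|$ gives

$$z_M\,(1+|M|\sigma)=S\mu_1-|M|\mu_1A_0^2\kappa\left[t_{M+1}-(1+\sigma)^{3/2}t_M\right]+O(B\ln B), \tag{7}$$

with $\kappa$ taken at $B_{M+1}$.

The lowest-$m$ line of a doublet or triplet is by far the strongest. To leading order, its weaker satellites lie on the low-field side exactly when $\delta\mu<S\mu_1$.

For ¹⁶¹Dy, $S\mu_1=19.9\,\mu_B$, $D=10.2$ nm, and $\kappa D=\sqrt{B/0.46\,\mathrm G}$. The limiting width ratios are 21:1 for $J=21$ and 946:43:1 for $J=22$. For narrow resonances ($A_0^2\ll D$), the first corrections at equal $k$ contain no free parameter:

$$\left.\frac{\Gamma_{0}}{\Gamma_{+1}}\right|_{J=21}=21\,(1+1.66\,\kappa D+\dots),\qquad
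\left.\frac{\Gamma_{-1}}{\Gamma_{0}}\right|_{J=22}=22\,(1-1.60\,\kappa D+\dots). \tag{8}$$

For ¹⁶⁷Er the ratios are 19:1 and 780:39:1, and $\kappa D=\sqrt{B/2.2\,\mathrm G}$.

### D. Overlapping resonances

When several levels lie near threshold, $Z$ mixes them and distorts the multiplets. The total strength in each sector is nevertheless constrained.

Choose the $\phi_\alpha$ as multiplets that diagonalize $U$. To leading order $\mathcal M=Bz-\mathcal E$, where $z$ is the matrix of $Z$ and $\mathcal E$ contains the binding energies $E_\alpha$. Assume that $z$ is positive definite, that all $E_\alpha$ are positive and of order $\sup|U|$, and that the roots $B_r$ are simple.

**Corollary 2.** *Let $X_m=\sum_r|A_r|^2/(\delta\mu_rB_r)$, summed over the resulting resonances with orbital projection $m$. To leading order, for any amount of mixing,*

$$X_{-1}=x_{S+1},\qquad X_0=\frac{x_{S+1}+Sx_S}{S+1},$$
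$$X_{+1}=\frac{x_{S+1}}{(S+1)(2S+1)}+\frac{x_S}{S+1}+\frac{2S-1}{2S+1}\,x_{S-1}. \tag{9}$$

*Here $x_J\ge0$ is the sum, over levels with angular momentum $J$, of the squared spin-$S$ tail amplitude divided by $E_\alpha$.*

*Proof.* The null vectors satisfy $\mathcal Ec_r=B_rzc_r$. They are therefore complete and orthogonal with respect to $\mathcal E$, with $c_r^\dagger\mathcal Ec_r=B_r\delta\mu_r$. Hence $\mathcal E^{-1}=\sum_rc_rc_r^\dagger/(B_r\delta\mu_r)$.

Equation (3) now gives $X_m=\sum_\alpha|\langle o,m|a_\alpha\rangle|^2/E_\alpha$. Insert $p_0$ from Table I. The weight for $J=S-1$ follows because the three weights for $m=+1$ sum to one. ∎

In ¹⁶¹Dy this implies $X_0\ge X_{-1}/22$ and $X_{+1}\ge X_0/21-X_{-1}/903$. Mixing can redistribute the strength of the satellites, but cannot remove it.

## III. Case studies of selected resonances

This section uses the numbers quoted in Ref. [6]. It contains estimates and a proposed assignment, which are not part of the proven results.

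### A. Widths and three-body losses

Suppose a molecule is destroyed by a third atom before it dissociates. The loss then follows the formation rate, as found for most of the low-field features examined in ¹⁶²Dy [11].

The direction-averaged Breit–Wigner cross section is $4\pi^2\Gamma\,\delta(E-E_r)/k^2$. With relative velocity $2k$ and pair density $n^2/2$, the apparent event coefficient of an isotropic gas satisfies

$$\int K_3\,dB=\frac{8\pi^2|A|^2\langle k^2\rangle}{n\,\delta\mu}. \tag{10}$$

The lines of a multiplet have nearly the same shape, also after broadening by field noise. In this regime their peak ratio is therefore close to their width ratio.

### B. The 358-mG doublet

Reference [6] reports a strong line at 359 mG and a weak one at 355 mG, with peak values $K_3=1.5(4)\times10^{-25}$ and $6(3)\times10^{-27}$ cm⁶/s. We propose that both come from one level with $J=21$ or $22$.

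*Splitting.* With $\sigma=0.011$, the leading term of Eq. (7) gives $\delta\mu\approx16\,\mu_B$ for either $J$. To estimate the correction, we use Eq. (10) with an effective line width of 1 mG, $n\approx3\times10^{13}$ cm⁻³, and $\langle k^2\rangle\approx6\times10^{13}$ m⁻². This yields $A_0^2\sim1$ nm, which lowers the result by about 10%. We thus expect $\delta\mu\approx15\,\mu_B$.

*Temperature dependence.* This value can be checked independently. At detuning $\delta$, a law $K_3\propto T^{-p}\exp(-\delta\mu\,\delta/k_BT)$ peaks at $k_BT=\delta\mu\,\delta/p$. We take $p$ between the value 3/2 of the two-step loss model [12] and the value 2 observed at high temperature [6].

| $\delta$ | Expected maximum | Reported maximum [6] |
|---|---|---|
| 6.7 mG | 3.4–4.5 μK | 3.5 μK |
| 2.6 mG | 1.3–1.7 μK | of order 1 μK |

The check is rough, because the density varied along the measured series.

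*Strength.* The observed peak ratio is $25\pm14$, compared with limiting values of 21 and 22. The closeness should not be overinterpreted. At this field $\kappa D=0.89$, so the correction in Eq. (8) is large and only the order of magnitude is predicted.

### C. Other features and further tests

The 677-mG line has a shoulder on its low-field side, as expected of a satellite when $\delta\mu<20\,\mu_B$. The two lines near 999 mG are about 10 mG apart. If they form a multiplet, Eq. (7) gives $\delta\mu\approx16\,\mu_B$ when the upper line is the parent, and $25\,\mu_B$ when the lower one is.

With 44 features per gauss, an accidental neighbor within 4 mG on a given side has a probability of about one in six. The assignment therefore needs a direct test. Modulation spectroscopy as in Ref. [8] would check Eq. (7) without any loss model. A level with $J=22$ also requires a third, much weaker line near 351 mG, which a level with $J=21$ does not produce.

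## IV. Conclusion

We have shown that the three *p*-wave Feshbach spectra of a polarized lanthanide Fermi gas are not independent at low field. For an isolated level with $J=S$ or $S+1$, three numbers ($E_b$, $g$, and $A_0$) fix the positions, moments, and widths of all its *p*-wave lines through relative order $\sqrt B$. For overlapping levels, a finite matrix and a sum rule take their place. This offers an explanation for close groups of resonances in ¹⁶¹Dy, and a way to read magnetic moments from a loss spectrum.

The results are asymptotic. They do not predict the zero-field levels, and the constants in the error terms depend on the potential, including Zeeman coupling to more distant levels. The assignment of the 358-mG doublet remains a hypothesis.

## Appendix A: Proof of the theorem

The method is threshold perturbation theory for an integral equation, in the spirit of Ref. [13]. Here it is adapted to thresholds split by the field and coupled by an $r^{-3}$ interaction. We write $\langle r\rangle=1+r$ and denote constants by $C$.

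**1. Green's function.** Let $G_B=(-\nabla^2+\Delta_0+BZ)^{-1}$. Threshold states are the bounded odd solutions of

$$\psi=-G_B(V+U)\psi .$$

$G_B$ is diagonal in the eigenchannels of $\Delta_0+BZ$, whose eigenvectors differ from their zero-field limits by $O(\kappa^2)$. The channel wave number $q$ vanishes for the entrance channel. It obeys $q^2=n\kappa^2+O(\kappa^4)$ for a ground channel with $n$ spin flips, and it stays away from zero for excited hyperfine channels.

On odd functions, the kernel is

$$g_q=\frac1{4\pi}\left(\frac{e^{-qs}}{s}-\frac{e^{-qs'}}{s'}\right),\qquad s=|\mathbf r-\mathbf r'|,\quad s'=|\mathbf r+\mathbf r'|,$$

integrated over the half-space $\mathbf r\cdot\mathbf r'>0$. There $s'\ge\max(r,r')$ and $0\le s'-s\le2\min(r,r')$. The derivative of $(1-e^{-qs})/s$ is bounded in modulus by $\min(q^2/2,s^{-2})$. It follows that

$$0\le g_q\le g_0\le\frac{C\min(r,r')}{s\,\max(r,r')},\qquad g_0-g_q\le Cr'\min(q^2,s^{-2}). \tag{A1}$$

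Split the integral at $r'=r/2$ and $r'=2r$. The first bound then shows that $G_B$ maps an odd source $O(\langle r\rangle^{-p})$ to $O(\langle r\rangle^{2-p})$ for $1<p<4$, and to $O(\langle r\rangle^{-2})$ for $p>4$. Both estimates are uniform in $B$. By iteration, every bounded solution is $O(\langle r\rangle^{-2})$, and hence normalizable.

In particular, $V\phi=O(\langle r\rangle^{-5})$ for any combination $\phi$ of the $\phi_\alpha$. The multipole expansion of $g_0$ gives

$$\phi=\frac{a}{r^2}+\phi',\qquad \phi'=O(r^{-2}\langle r\rangle^{-1}). \tag{A2}$$

The second bound in Eq. (A1) gives, in the supremum norm,

$$\|(G_B-G_0)V\|=O(\kappa),\qquad\|(G_B-G_0)V\phi\|=O(\kappa^2). \tag{A3}$$

The first estimate uses $\int\min(q^2,s^{-2})\,r'^{-2}d^3r'\le8\pi q$, and the second uses $\int r'\langle r'\rangle^{-5}d^3r'<\infty$. The change of the eigenvectors and of the excited thresholds contributes only $O(\kappa^2)$ to either.

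**2. Reduction to a finite matrix.** On bounded continuous odd functions, $G_0V$ is compact, because it maps the unit ball to equicontinuous functions bounded by $C/\langle r\rangle$. The kernel of $T_0=1+G_0V$ is therefore finite dimensional. It is spanned by the $\phi_\alpha$.

The functionals $\ell_\alpha(f)=\langle V\phi_\alpha|f\rangle$ vanish on the range of $T_0$. The matrix $\ell_\alpha(\phi_\beta)=-\langle\phi_\alpha|-\nabla^2+\Delta_0|\phi_\beta\rangle$ is negative definite. By the Fredholm alternative, the common null space $X_1$ of the $\ell_\alpha$ complements the kernel, and $T_0$ is invertible on $X_1$.

Let $T=1+G_B(V+U)$ and $\psi=\phi+\xi$ with $\xi\in X_1$. By Eq. (A3), $\|T-T_0\|=O(\sqrt\epsilon)$ and $\|(T-T_0)\phi\|=O(\epsilon)$. The $X_1$ component of $T\psi=0$ thus determines $\xi$ linearly from $\phi$, with $\|\xi\|=O(\epsilon)$. The remaining equations are $\mathcal Mc=0$, where

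$$\mathcal M_{\alpha\beta}=-\ell_\alpha\big((T-T_0)(\phi_\beta+\xi_\beta)\big). \tag{A4}$$

**3. The wave function.** Define

$$\tau=\frac{(1+\hat qr)e^{-\hat qr}-1}{r^2}\,a,\qquad\hat q=\kappa N^{1/2},\qquad R(r)=\min\!\left(\frac{\epsilon}{\langle r\rangle},\frac1{\langle r\rangle^{2}}\right).$$

We claim that $\eta\equiv-(G_B-G_0)V\phi$ and any solution $\psi$ satisfy

$$\eta=\tau+O(R),\qquad\psi=\phi+\tau+O(R). \tag{A5}$$

All these functions are $O(\langle r\rangle^{-2})$, so it suffices to bound the remainders by $C\epsilon/\langle r\rangle$.

The resolvent identity gives $\eta=-BG_BZ\phi$. We insert Eq. (A2). By Eq. (A1), the part $\phi'$ contributes $O(\kappa^2/\langle r\rangle)$. For the tail, direct differentiation shows that

$$(-\nabla^2+\hat q^2)\,\tau=-\hat q^2a/r^2 .$$

Since $\tau$ is bounded and decays, the tail contributes $\tau$, apart from hyperfine admixtures.

The admixtures leave the entrance component zero, because $Z|o\rangle=0$. In the other ground channels they change the source and $q^2$ by $O(\kappa^2)$ relative to their size, which changes $\eta$ by $O(\kappa^2\min(\kappa^2,r^{-2}))$. In the excited channels $G_B$ is short ranged and produces $O(\kappa^2\langle r\rangle^{-2})$. Both corrections are $O(\epsilon/\langle r\rangle)$.

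Finally, $\xi-\eta=-G_BV\xi-G_BU\psi=O(\epsilon/\langle r\rangle)$. This proves Eq. (A5).

**4. Evaluation.** We need three integrals:

$$\int_0^\infty R\,dr=O(\epsilon\ln\epsilon), \tag{A6}$$

$$\int_0^\infty\frac{(1+x)e^{-x}-1}{x^2}\,dx=-1,\qquad\int_0^\infty\frac{(1+x)^2e^{-2x}-1}{x^2}\,dx=-\frac32 . \tag{A7}$$

The antiderivatives in Eq. (A7) are $(1-e^{-x})/x$ and $(1-e^{-2x})/x-e^{-2x}/2$. Note that $|\tau|/\langle r\rangle$ and $|\eta|/\langle r\rangle$ are $O(R)$. Every error term below is therefore controlled by Eq. (A6).

*Position.* With $G_BV\phi=-\phi-\eta$, Eq. (A4) becomes

$$\mathcal M_{\alpha\beta}=\langle\eta_\alpha|V|\phi_\beta+\xi_\beta\rangle+\langle\phi_\alpha+\eta_\alpha|U|\phi_\beta+\xi_\beta\rangle .$$

The terms that contain $\xi_\beta$, or both $\eta_\alpha$ and $U$, are $O(\epsilon^2\ln\epsilon)$. Next, $\eta_\alpha=-BG_BZ\phi_\alpha$ gives

$$\langle\eta_\alpha|V|\phi_\beta\rangle=B\langle\phi_\alpha|Z|\phi_\beta\rangle+B\langle\phi_\alpha|Z|\eta_\beta\rangle .$$

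In the last term we replace $\phi_\alpha$ by its tail and $\eta_\beta$ by $\tau_\beta$, at a cost $O(\epsilon^2\ln\epsilon)$. The first integral in Eq. (A7) then yields $-\kappa^3\langle a_\alpha|N^{3/2}|a_\beta\rangle$. This proves Eq. (2).

The argument also applies when $BZ$ is replaced by $E_b$ times the identity, which is the zero-field eigenvalue problem.

*Norm and moment.* For $Q=1$ or $Q=Z$, Eq. (A5) and the second integral in Eq. (A7) give

$$\langle\psi|Q|\psi\rangle=\langle\phi|Q|\phi\rangle-\tfrac32\langle a|Q\hat q|a\rangle+O(\epsilon\ln\epsilon). \tag{A8}$$

The ratio of the two expressions is Eq. (4).

*Width.* Let $\chi_m=rY_{1m}|o\rangle$. The *p*-wave term of $g_0$ shows that the entrance amplitude of the unnormalized $\psi$ is exactly

$$A'=-\tfrac13\langle\chi_m|V+U|\psi\rangle .$$

Likewise, $\langle o,m|a\rangle=-\tfrac13\langle\chi_m|V|\phi\rangle$. We subtract the two and use Eq. (A5). The terms with $U$, with $V-V_{dd}$, or with the remainder are $O(\epsilon\ln\epsilon)$. What is left is

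$$-\frac{2D}{3}\int_0^\infty\frac{dr}{r^2}\,\langle o,m|\,v\,[(1+\hat qr)e^{-\hat qr}-1]\,|a\rangle=\frac{2D}3\langle o,m|v\hat q|a\rangle .$$

Dividing $A'$ by the norm from Eq. (A8) proves Eq. (3). ∎

## Appendix B: Angular coefficients

Symmetric spin states have total spin $S,S-2,\dots$. For $J=S$ or $S+1$, the *p*-wave tail therefore has spin $S$, and it is fixed by symmetry up to $A_0$.

Let $|n,m\rangle$ have spin projection $-S+n$ and orbital projection $m$. The triplet starts from $|0,-1\rangle$. The doublet starts from the state orthogonal to the second triplet state. Applying $J_+$ gives, up to normalization,

| $J$ | $m$ | tail |
|---|---|---|
| $S+1$ | $0$ | $\lvert0,0\rangle+\sqrt S\,\lvert1,-1\rangle$ |
| $S+1$ | $+1$ | $\lvert0,1\rangle+2\sqrt S\,\lvert1,0\rangle+\sqrt{S(2S-1)}\,\lvert2,-1\rangle$ |
| $S$ | $0$ | $\sqrt S\,\lvert0,0\rangle-\lvert1,-1\rangle$ |
| $S$ | $+1$ | $\sqrt S\,\lvert0,1\rangle+(S-1)\lvert1,0\rangle-\sqrt{2S-1}\,\lvert2,-1\rangle$ |

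We call the normalized coefficients $C_n$, so that $p_n=C_n^2$.

Within spin $S$, the Wigner–Eckart theorem gives

$$V_{dd}=-\frac{4D}{r^3}\,\frac{3(\hat{\mathbf S}\cdot\hat{\mathbf r})^2-S(S+1)}{S(2S-1)} .$$

The prefactor is fixed by the value $2D(1-3\cos^2\theta)/r^3$ for stretched spins. On *p* waves, $\hat r_i\hat r_j-\tfrac13\delta_{ij}$ acts as $-\tfrac15\big(L_iL_j+L_jL_i-\tfrac43\delta_{ij}\big)$. Hence

$$v=\frac{12}{5}\,\frac{(\mathbf L\cdot\hat{\mathbf S})^2+\tfrac12\mathbf L\cdot\hat{\mathbf S}-\tfrac23S(S+1)}{S(2S-1)} .$$

We label matrix elements within a sector by $n$.

- For $m=0$, $\mathbf L\cdot\hat{\mathbf S}$ has diagonal elements $0,\,S-1$ and off-diagonal element $\sqrt S$. This gives $v_{01}=6/(5\sqrt S)$.
- For $m=+1$, it is tridiagonal, with diagonal elements $-S,\,0,\,S-2$ and off-diagonal elements $\sqrt S,\,\sqrt{2S-1}$. This gives $v_{01}=-6/(5\sqrt S)$ and $v_{02}=12/\big(5\sqrt{S(2S-1)}\big)$.

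Equation (3) now takes the form of Eq. (6), with

$$d=\frac23\sum_{n\ge1}\sqrt n\,v_{0n}\,\frac{C_n}{C_0}.$$

Inserting the tails above gives Table I.

## References

[1] L. Chomaz *et al.*, Rep. Prog. Phys. **86**, 026401 (2023).

[2] C. Chin, R. Grimm, P. Julienne, and E. Tiesinga, Rev. Mod. Phys. **82**, 1225 (2010).

[3] A. Frisch *et al.*, Nature **507**, 475 (2014).

[4] K. Baumann, N. Q. Burdick, M. Lu, and B. L. Lev, Phys. Rev. A **89**, 020701(R) (2014).

[5] T. Maier *et al.*, Phys. Rev. X **5**, 041029 (2015).

[6] E. Soave, V. Corre, C. Ravensbergen, J. H. Han, M. Kreyer, E. Kirilov, and R. Grimm, Ukr. J. Phys. **67**, 334 (2022); arXiv:2205.01943.

[7] J. McCann, J. L. Bohn, and L. D. Augustovičová, *Magnetic moments of lanthanide van der Waals dimers*, arXiv:2102.02146.

[8] J. Veschambre *et al.*, *Coexisting regular and chaotic dynamics in the dysprosium Feshbach spectrum*, arXiv:2606.28233.

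[9] C. Ticknor, C. A. Regal, D. S. Jin, and J. L. Bohn, Phys. Rev. A **69**, 042712 (2004).

[10] B. Zhu *et al.*, *Spin-rotation coupling in p-wave Feshbach resonances*, arXiv:1910.12011.

[11] M. Lecomte, A. Journeaux, L. Renaud, J. Dalibard, and R. Lopes, *Loss features in ultracold ¹⁶²Dy gases: two- versus three-body processes*, arXiv:2310.11418.

[12] M. Waseem, J. Yoshida, T. Saito, and T. Mukaiyama, *Quantitative analysis of p-wave three-body losses via cascade process*, arXiv:1905.12215.

[13] M. Klaus and B. Simon, Ann. Phys. (N.Y.) **130**, 251 (1980).
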